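# A short proof of the classification of six-dimensional exceptional quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Cheltsov–Shramov classification of exceptional quotient singularities of dimension six, including the bound 7/6 for the log canonical threshold. The geometry of minimal log canonical centres is replaced by two elementary inequalities for the lowest-degree forms in a multiplier ideal and their linear relations. All character calculations are displayed and can be checked by hand.

## 1. Introduction

Let $G\subset \mathrm{SL}_6(\mathbb C)$ be finite, with image $\bar G$ in $\mathrm{PGL}_6(\mathbb C)$. Let $\operatorname{lct}(\mathbb P^5,\bar G)$ be the supremum of the rational numbers $\lambda$ such that $(\mathbb P^5,\lambda D)$ is log canonical for every effective $\bar G$-invariant $\mathbb Q$-divisor $D$ of degree $6$.

**Theorem** (Cheltsov–Shramov [CS2]). *The following are equivalent:*

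1. *the singularity $\mathbb C^6/G$ is exceptional;*
2. *$\operatorname{lct}(\mathbb P^5,\bar G)\ge 7/6$;*
3. *either $\bar G$ is the Hall–Janko group $J_2$, or $G\cong 6.A_7$ and $\bar G\cong A_7$.*

### Previous work

The lower-dimensional classifications are due to Shokurov (dimension 2), Markushevich and Prokhorov (dimension 3), and Cheltsov and Shramov (dimensions 4 and 5); see [CS1]. The only proof in dimension six that I know is that of [CS2]. The later papers [CS3, CS4] quote the result from there.

The hard implication is (3)⇒(2). In [CS2] it is proved by choosing a minimal log canonical centre and isolating its orbit by equivariant tie-breaking. One then applies Kawamata's subadjunction theorem, Nadel vanishing and Riemann–Roch. For $6.A_7$, points, curves, surfaces, threefolds and hypersurfaces are excluded separately. Both directions of the classification use computer calculations.

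### What is new

The theorem is not new, but the proof is.

- The geometric part of (3)⇒(2) is reduced to Proposition 1, which holds in every dimension and needs only Nadel vanishing and hyperplane sections. We use no log canonical centres, tie-breaking, subadjunction or Riemann–Roch. We never consider the dimension, reducedness or irreducibility of the non-klt locus.
- For $J_2$ we need one fact, the irreducibility of a fifth symmetric power. For $6.A_7$ we show that a space of linear relations would have an impossible dimension.
- No computer is needed in either direction. The tables for $6.A_7$ also supply almost all the numbers needed for the converse.

The induction in Proposition 1 is the standard one from Castelnuovo–Mumford regularity [Mu, Lecture 14]. It is close to the "binomial trick" of [CS3], which is proved there for minimal centres using subadjunction. That paper also treats multiplication by linear forms as a map of representations. The additional ingredients here are the two-sided bound (2) and its combination with Galois conjugation.

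### Results used

We use the character tables, power maps and subgroup lists of the Atlas [At], the invariant sextic of the reflection group $G_{34}$ [ST, Table VII], and the following three results. All of these sources are also used in [CS2].

**(A) Exceptionality criterion** [CS1, §3]. For finite $G\subset\mathrm{SL}_6(\mathbb C)$, the singularity $\mathbb C^6/G$ is exceptional if and only if $(\mathbb P^5,D)$ is Kawamata log terminal (klt) for every effective $\bar G$-invariant $\mathbb Q$-divisor $D$ of degree $6$.

**(B) Nadel vanishing** [La, Theorem 9.4.8]. Let $\Delta$ be an effective $\mathbb Q$-divisor on $\mathbb P^{n-1}$ with multiplier ideal $\mathcal J$. Then $H^i(\mathcal J(k))=0$ for $i>0$ and $k>\deg\Delta-n$. Recall that $\mathcal J\neq0$, and that $\mathcal J=\mathcal O$ exactly when the pair is klt.

**(C) Lindsey's classification** [Li, §3]. Let $G\subset\mathrm{SL}_6(\mathbb C)$ be finite and primitive. Then either $G$ preserves a decomposition $\mathbb C^2\otimes\mathbb C^3$, or $G$ satisfies condition (3) of the Theorem, or $\bar G$ contains with index at most $2$ the image of an irreducible group $H\subset \mathrm{SL}_6(\mathbb C)$ from this list:

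- (a) $A_7$, $\mathrm{PSL}_2(7)$, $\mathrm{PSp}_4(3)$;
- (b) $6.\mathrm{PSU}_4(3)$, $\mathrm{SU}_3(3)$, $6.\mathrm{PSL}_3(4)$;
- (c) $3.A_7$, $3.A_6$;
- (d) $6.A_6$, and $\mathrm{SL}_2(q)$ for $q=5,7,11,13$.

The implication (2)⇒(1) is immediate from (A). We prove (3)⇒(2) in Sections 2 and 3, and (1)⇒(3) in Section 4.

## 2. The lowest-degree forms in a multiplier ideal

Write $S=\bigoplus S_k$ for the homogeneous coordinate ring of $\mathbb P^{n-1}$.

**Proposition 1.** *Let $\Delta$ be an effective $\mathbb Q$-divisor on $\mathbb P^{n-1}$ of degree less than $n+1$ such that $(\mathbb P^{n-1},\Delta)$ is not klt. Let $\mathcal J$ be its multiplier ideal, and put $I_k=H^0(\mathcal J(k))\subsetneq S_k$. Let $m$ be the least degree with $I_m\ne0$, and put*
$$U=I_m,\qquad K=\ker(S_1\otimes U\to S_{m+1}).$$
*Then $1\le m\le n$ and*
$$\dim U\le\binom nm. \tag{1}$$
*If $m<n$, then also*
$$(n-m)\dim U-\binom n{m+1}\ \le\ \dim K\ \le\ m\binom n{m+1}. \tag{2}$$

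*Proof.* Choose general coordinates $x_1,\dots,x_n$. For $0\le c\le n-1$, put $L_c=\{x_1=\dots=x_c=0\}$ and $\mathcal J_c=\mathcal J\cdot\mathcal O_{L_c}$. By generality, $x_{c+1}$ vanishes at no associated point of $\mathcal O_{L_c}/\mathcal J_c$, and $\mathcal J$ is trivial at the point $L_{n-1}$. So for $c\le n-2$ there are exact sequences
$$0\to\mathcal J_c(k-1)\xrightarrow{\,x_{c+1}\,}\mathcal J_c(k)\to\mathcal J_{c+1}(k)\to0 .$$

*Claim. For $k>c$, the sheaf $\mathcal J_c(k)$ has no higher cohomology, and the restriction $I_k\to H^0(\mathcal J_c(k))$ is surjective with kernel $x_1I_{k-1}+\dots+x_cI_{k-1}$.*

For $c=0$ this is (B). Assume it for $c$, and let $k>c+1$. The first two sheaves in the sequence have no higher cohomology. Hence neither does the third, and the sequence is exact on global sections. This gives surjectivity. If $f\in I_k$ vanishes on $L_{c+1}$, then $f-x_{c+1}h$ vanishes on $L_c$ for some $h\in I_{k-1}$. This gives the kernel and proves the claim.

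Now take $c=k-1$. The forms of degree $k$ on $L_{k-1}\cong\mathbb P^{n-k}$ form a space of dimension $\binom nk$.

- For $k=n$, the claim gives $I_n\ne0$. Since $I_0=0$, we have $1\le m\le n$.
- For $k=m$, it shows that the restriction $f\mapsto\bar f$ to $L_{m-1}$ is injective on $U$. This gives (1).
- For $k=m+1\le n$, it gives $\dim I_{m+1}\le m\dim U+\binom n{m+1}$. Since $\dim K\ge n\dim U-\dim I_{m+1}$, the lower bound in (2) follows.

For the upper bound, put $T=\mathbb C[x_m,\dots,x_n]$ and consider
$$K\to\ker(T_1\otimes T_m\to T_{m+1}),\qquad \sum_i x_i\otimes f_i\mapsto\sum_{i\ge m}x_i\otimes\bar f_i .$$
The target has dimension $(n-m+1)\binom nm-\binom{n+1}{m+1}=m\binom n{m+1}$, so it suffices to show that this map is injective. Given a nonzero element of $K$, let $j$ be the largest index with $f_j\neq0$. The relation $\sum x_if_i=0$ forces $f_j\in(x_1,\dots,x_{j-1})$. Since $\bar f_j\ne0$, we must have $j>m$. So the image is nonzero. ∎

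## 3. Proof of (3)⇒(2)

Let $G$ be as in (3), and suppose that $\operatorname{lct}(\mathbb P^5,\bar G)<7/6$. Then some effective invariant $\mathbb Q$-divisor of degree less than $7$ is not klt. Its multiplier ideal is invariant, so $I_k$, $U$ and $K$ are $G$-modules. Inequality (1) reads
$$\dim U\le 6,\ 15,\ 20,\ 15,\ 6,\ 1\qquad\text{for } m=1,\dots,6 .$$
We compute characters from the identity
$$\sum_k \operatorname{tr}(g\mid S_k)\,t^k=\det(1-tg\mid S_1)^{-1}.$$

### 3.1. The Hall–Janko group

The threshold depends only on $\bar G$. So we may take $G=2.J_2$, acting through one of its two irreducible representations of degree $6$.

The module $S_5$ is irreducible, as we check below. Since $I_5\ne S_5$, we get $I_5=0$. Thus $m=6$, and $U$ is spanned by one sextic. Its partial derivatives span a nonzero submodule of $S_5$ of dimension at most $6$. This is a contradiction.

The irreducibility of $S_5$ is known [GT, Theorem 1.1], and here is a direct verification. Each class of $J_2$ has a lift with eigenvalues $a^{\pm1},b^{\pm1},c^{\pm1}$ as follows [At]. The roots of unity $\omega,\zeta,\eta,\varepsilon$ have orders $3,5,7,8$. A label such as 5AB stands for two classes, which differ by $\zeta\mapsto\zeta^2$.

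| Class | Centralizer order | $a,b,c$ | Trace on $S_5$ |
|---|---|---|---|
| 1A | 604800 | $1,1,1$ | $252$ |
| 2A | 1920 | $1,1,-1$ | $20$ |
| 3A | 1080 | $\omega,\omega,\omega$ | $9$ |
| 4A | 96 | $1,i,i$ | $4$ |
| 5AB | 300 | $1,\zeta,\zeta$ | $2$ |
| 5CD | 50 | $\zeta,\zeta,\zeta^2$ | $2$ |
| 6A | 24 | $\omega,-\omega,-\omega$ | $1$ |
| 12A | 12 | $\omega,i\omega,i\omega^2$ | $1$ |
| 15AB | 15 | $\omega,\omega\zeta,\omega\zeta^{-1}$ | $-1$ |

The trace is zero on the remaining classes: 2B $(i,i,i)$, 3B $(1,\omega,\omega)$, 6B $(i,i\omega,i\omega^2)$, 7A $(\eta,\eta^2,\eta^3)$, 8A $(\varepsilon,\varepsilon^2,\varepsilon^3)$, 10AB $(i,i\zeta,i\zeta^{-1})$ and 10CD $(\zeta,\zeta^2,-\zeta)$. So the character of $S_5$ has norm
$$\frac{63+125+45+100+16+96+25+50+80}{600}=1 .$$

### 3.2. The group $6.A_7$

Here the centre acts by scalars, so $S_1$ is a faithful irreducible module of degree $6$. Each element of $A_7$ has a lift $g$ whose characteristic polynomial depends only on the order of that element [At].

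**Table 1.** Traces on symmetric powers.

| Order | Number in $A_7$ | $\det(1-tg)$ | $S_2$ | $S_3$ | $S_4$ | $S_6$ |
|---|---|---|---|---|---|---|
| 1 | 1 | $(1-t)^6$ | 21 | 56 | 126 | 462 |
| 2 | 105 | $(1+t^2)^3$ | −3 | 0 | 6 | −10 |
| 3 | 350 | $(1-t^3)^2$ | 0 | 2 | 0 | 3 |
| 4 | 630 | $(1+t^4)(1-\sqrt2\,t+t^2)$ | 1 | 0 | −2 | −2 |
| 5 | 504 | $(1-t)(1-t^5)$ | 1 | 1 | 1 | 2 |
| 6 | 210 | $1+t^6$ | 0 | 0 | 0 | −1 |
| 7 | 720 | $(1-t^7)/(1-t)$ | 0 | 0 | 0 | 0 |

Say that a module has *weight* $k\in\mathbb Z/6$ if the centre acts on it as on $S_k$. Table 2, taken from [At], lists all irreducible characters of weights $\pm1$ and $\pm2$, and two of weight $3$, on these lifts. The row $\mathbf{48}$ is the sum of two irreducible characters of degree $24$. They differ only over elements of order $7$, where their values are $(-1\pm\sqrt{-7})/2$.

**Table 2.** Columns are indexed by the order in $A_7$.

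| Character | Weights | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\mathbf 6_\pm$ | $1,-1$ | 6 | 0 | 0 | $\pm\sqrt2$ | 1 | 0 | −1 |
| $\mathbf 6$ | $\pm2$ | 6 | 2 | 0 | 0 | 1 | 2 | −1 |
| $\mathbf{15}$ | $\pm2$ | 15 | −1 | 0 | −1 | 0 | 2 | 1 |
| $\mathbf{15}'$ | $\pm2$ | 15 | 3 | 0 | 1 | 0 | 0 | 1 |
| $\mathbf{20}$ | $3$ | 20 | 0 | 2 | 0 | 0 | 0 | −1 |
| $\mathbf{21}$ | $\pm2$ | 21 | 1 | 0 | −1 | 1 | −2 | 0 |
| $\mathbf{21}'$ | $\pm2$ | 21 | −3 | 0 | 1 | 1 | 0 | 0 |
| $\mathbf{36}$ | $\pm1,\ 3$ | 36 | 0 | 0 | 0 | 1 | 0 | 1 |
| $\mathbf{48}$ | $\pm1,\ \pm2$ | 48 | 0 | 0 | 0 | −2 | 0 | −1 |

Adding rows shows that
$$S_1=\mathbf 6_+,\quad S_2=\mathbf{21}',\quad S_3=\mathbf{20}+\mathbf{36},\quad S_4=\mathbf 6+\mathbf{15}+\mathbf{15}'+2\cdot\mathbf{21}+\mathbf{48}.$$

**The cases $m=1,2,6$.** The modules $S_1$ and $S_2$ are irreducible, so $m\ge3$. If $m=6$, then $U$ is spanned by an invariant sextic, because $G$ is perfect. But
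$$2520\dim S_6^G=462-1050+1050-1260+1008-210=0 .$$

**The case $m=5$.** The module $U$ has weight $-1$ and dimension at most $6$, so it is irreducible of dimension $6$. Then (2) gives $\dim K=5$. Since $K$ has weight $0$, it is a representation of $A_7$. It is trivial, because $A_7$ has no nontrivial representation of degree below $6$. But $\dim(S_1\otimes U)^G\le1$ by Schur's lemma, a contradiction.

**The cases $m=3,4$.** By (1), $U$ is one of $\mathbf{20}$, $\mathbf 6$, $\mathbf{15}$, $\mathbf{15}'$, and it occurs in $S_m$ with multiplicity one.

Choose $\sigma\in\operatorname{Aut}(\mathbb C)$ fixing $\sqrt2$ and $\sqrt{-3}$ and negating $\sqrt{-7}$. It fixes each character in Table 2 and interchanges the two constituents of $\mathbf{48}$. Since $\sigma$ fixes the character of $S_1$, there is a $\sigma$-semilinear bijection of $S_1$ commuting with $G$. It extends to a semilinear ring automorphism $\theta$ of $S$.

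Multiplicity one gives $\theta(U)=U$, so $\theta\otimes\theta$ preserves $K$. Thus $\sigma$ fixes the character of $K$. In particular, *the two constituents of $\mathbf{48}$ occur in $K$ with equal multiplicity.*

Multiplying rows of Table 2 and applying (2), we find:

| $m$ | $U$ | $S_1\otimes U$ | $\dim K$ by (2) |
|---|---|---|---|
| 3 | $\mathbf{20}$ | $\mathbf{15}+\mathbf{15}'+\mathbf{21}+\mathbf{21}'+\mathbf{48}$ | $45$ |
| 4 | $\mathbf 6$ | $\mathbf{36}$ | between $6$ and $24$ |
| 4 | $\mathbf{15}$ or $\mathbf{15}'$ | $\mathbf 6_\mp+\mathbf{36}+\mathbf{48}$ | $24$ |

In no row does a partial sum of the displayed summands have the required dimension. This contradiction proves (3)⇒(2). ∎

**Remark.** The argument also repairs a step in the arXiv version of [CS2]. Its threefold case ends by excluding the values $171$ and $179$ for $h_5=252-\dim I_5$. The recurrence used there actually gives $222$ and $246$, that is, $\dim I_5=30$ and $6$. The module $S_5=2\cdot\mathbf 6_-+4\cdot\mathbf{36}+2\cdot\mathbf{48}$ does have submodules of these dimensions. The two possibilities are excluded above, in the cases $m=4$, $U=\mathbf 6$ and $m=5$.

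## 4. Proof of (1)⇒(3)

We follow the outline of [CS2], replacing the machine calculations. The next lemma combines the familiar obstructions from [Pr, Proposition 2.1] and [CS1, §3].

**Lemma 2.** *Suppose that a nonzero submodule $W\subset S_d$ vanishes on a subvariety $Y\subset\mathbb P^5$ of codimension $c$, where $cd\le6$. Then $\mathbb C^6/G$ is not exceptional.*

*Proof.* Take $0\ne f\in W$. The invariant divisor $\frac{6}{d|G|}\sum_{g\in G}\operatorname{div}(gf)$ has degree $6$ and multiplicity at least $6/d\ge c$ along $Y$. So it is not klt, and (A) applies. ∎

The lemma applies in four situations.

- If $S_1$ is reducible, take a proper nonzero submodule $W$, with $d=1$ and $c=\dim W$.
- If $G$ transitively permutes the summands of $S_1=W_1\oplus\dots\oplus W_r$ with $r\ge2$, take $W=W_1\cdots W_r$ and $Y=\{W_1=0\}$. Here $d=r$ and $c=6/r$.
- If $G$ preserves a decomposition $\mathbb C^2\otimes\mathbb C^3$, take the quadrics through the Segre threefold. Here $c=d=2$.
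- If $G$ has a semi-invariant of degree $d\le6$, take its span, with $c=1$.

By (C), it remains to find a semi-invariant of degree at most $6$ when $\bar G$ contains, with index at most $2$, the image of a group $H$ in (a)–(d).

It suffices to find an invariant of $H$. Indeed, $H$ is perfect, so it is the commutator subgroup of $\mathbb C^*H$ and is normalized by $G$. If $S_d^H\neq0$, then $G$ acts on $\mathbb P(S_d^H)$ through a group of order at most $2$, and so has a fixed point.

**(a)** These representations are real [At], so there is an invariant quadric.

**(b)** The group $6.\mathrm{PSU}_4(3)$ lies in $G_{34}$, which has an invariant sextic. The simple group $\mathrm{PSU}_4(3)$ contains $\mathrm{SU}_3(3)$ and $\mathrm{PSL}_3(4)$. Up to automorphisms and complex conjugation, each of these three simple groups has only one nontrivial irreducible projective representation of degree at most $6$ [At]. Hence each group in (b) preserves a sextic hypersurface and, being perfect, fixes its equation.

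**(c)** The character $\chi$ of $3.A_7$ is the row $\mathbf 6$ of Table 2. Its symmetric cube $\frac16\big(\chi(g)^3+3\chi(g)\chi(g^2)+2\chi(g^3)\big)$ has values $56,8,2,0,1,2,0$. Their average is
$$(56+840+700+504+420)/2520=1 .$$
So there is an invariant cubic. The representations of $3.A_6$ in question are restrictions of those of $3.A_7$.

**(d)** The character tables show that, in all five groups, an element of $\bar H$ of order at most $7$ has a lift with the polynomial given in Table 1.

The only other elements have order $q=11$ or $13$ in $\mathrm{PSL}_2(q)$. They form two classes, each of size $60$ or $84$ respectively. A lift $g$ of order $q$ has trace $a=(1\pm\sqrt{-11})/2$ or $a=(-1\pm\sqrt{13})/2$. The elements $g^3$ and $g^4$ also have trace $a$, and $g^2$ has the conjugate trace. Newton's identities give $\operatorname{tr}(g\mid S_4)=a-1$ for $q=11$ and $2-a$ for $q=13$. The sums of these values over the two classes are $-1$ and $5$.

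Averaging over $\bar H$ now gives:

| $H$ | $d$ | $\dim S_d^H$ |
|---|---|---|
| $6.A_6$ | 6 | $(462-45\cdot10+80\cdot3-90\cdot2+144\cdot2)/360=1$ |
| $\mathrm{SL}_2(5)$ | 4 | $(126+15\cdot6+24)/60=4$ |
| $\mathrm{SL}_2(7)$ | 4 | $(126+21\cdot6-42\cdot2)/168=1$ |
| $\mathrm{SL}_2(11)$ | 4 | $(126+55\cdot6+264-60)/660=1$ |
| $\mathrm{SL}_2(13)$ | 4 | $(126+91\cdot6+84\cdot5)/1092=1$ |

Thus every group in (a)–(d) has an invariant of degree at most $6$. This proves (1)⇒(3) and completes the proof of the Theorem. ∎
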